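# The spectrum of logarithmic exponents of the diffusion coefficient in a simple deterministic dynamical system

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study the diffusion coefficient $D$ of a periodically continued linear map as a function of its slope $a>2$, at an arbitrary fixed bias. Koza conjectured that the oscillation of $D$ at scale $\tau$ behaves like $\tau|\log\tau|^{\gamma}$, with $\gamma$ equal to 1 or 2. I prove that every exponent in $[\frac12,2]$ occurs, in every interval of slopes, on a set of Hausdorff dimension one. Exponents below $\frac12$ are confined to a set of dimension zero. Together with the known bound $\gamma\le2$, this determines the dimension spectrum of the exponent for every bias.

## 1. Introduction

Transport coefficients of low-dimensional chaotic systems can depend very irregularly on control parameters [1]. The standard example is a particle moving on the line according to $x_{n+1}=M(x_n)$, where

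$$M(x)=ax+b\quad(-\tfrac12\le x<\tfrac12),\qquad M(x+1)=M(x)+1 .$$

Here $a$ is the slope and $b$ the bias. Averaging over a uniformly distributed initial point gives the drift and the diffusion coefficient,

$$J=\lim_{n\to\infty}\frac{\langle x_n\rangle}{n},\qquad D=\lim_{n\to\infty}\frac{\langle x_n^2\rangle-\langle x_n\rangle^2}{2n}.$$

Groeneveld and Klages [2] expressed both quantities through the orbits of the two points $\pm\frac12$. From these formulas Klages and Klauß [3] obtained numerical fractal dimensions slightly above one. Koza [4], computing with high precision at $b=0$, attributed the excess to a logarithmic correction. He proposed that the oscillation of $D$ near a slope $a$ is asymptotic to a multiple of $\tau|\log\tau|^{\gamma(a)}$, and found only the values $\gamma=1$ and $\gamma=2$. In [5] he derived upper bounds for $\gamma$ at slopes with a Markov partition.

Keller, Howard and Klages [6] then proved that $\gamma\le2$ for all $a>2$ and all $b$, so the graph has dimension one. For averages of observables in families of piecewise expanding unimodal maps, the modulus of continuity at typical parameters is described by limit theorems [7–9]. These results do not say which exponents $\gamma$ occur, or on how large a set.

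The purpose of this paper is to answer both questions for every bias. Inside any interval of slopes,

$$\dim_H\{a:\gamma(a)=\gamma\}=\begin{cases}1,&\frac12\le\gamma\le2,\\ 0,&\text{otherwise.}\end{cases}\tag{1}$$

For $\frac12<\gamma<2$ the prefactor can be prescribed as well. The main difficulty is that for nonzero bias the two orbits are not mirror images, so their contributions to the oscillation might cancel. I exclude this by a rigidity argument.

Several ingredients come from earlier work. Splitting the series of [2] at the last common digit, and the bound on the parameter derivative of the orbits, appear in [5]. Steering the martingale of chord slopes goes back to Makarov's work on Zygmund functions [10]; see also [11]. Large sets of parameters with non-recurrent endpoint orbits were constructed in [12, 13].

Section 2 recalls the known facts, states the theorems and derives a local formula for $D$. Section 3 proves the theorems. Section 4 discusses what remains open.

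## 2. Method

The bias $b\in\mathbb R$ is fixed throughout. Slopes range over an arbitrary compact subinterval of $(2,\infty)$, on which the positive constants $c,C$ may depend.

### 2.1. Transport coefficients

Let $I=[-\frac12,\frac12]$, and let $Tx=ax+b-d(x)$ be the map $M$ reduced to $I$. The integer $d(x)$ is the *digit* of $x$. For $\epsilon=\pm$ put

$$y_0^\epsilon=\frac\epsilon2,\qquad y_r^\epsilon=ay_{r-1}^\epsilon+b-d_r^\epsilon,\qquad N_r^\epsilon=-\frac\epsilon2+\sum_{j=1}^r d_j^\epsilon .$$

The integers $d_r^\epsilon$ are chosen so that $y_r^+\in(-\frac12,\frac12]$ and $y_r^-\in[-\frac12,\frac12)$. Define

$$N_{k,l}=\frac1{k!\,l!}\sum_{r\ge0}a^{-r}r^l\left[(N_r^+)^k-(N_r^-)^k\right].$$

The formulas of [2] are

$$J=\frac{N_{2,0}}{N_{1,1}},\qquad D=\frac{N_{3,0}-N_{2,1}J+N_{1,2}J^2}{N_{1,1}} .$$

Also $N_{1,0}=0$, because $\epsilon/2=\sum_{r\ge1}a^{-r}(d_r^\epsilon-b)$. These three identities are the coefficients of $t^2$, $t^3$ and $t$ in

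$$\sum_{r\ge0}z^r\left(e^{tN_r^+}-e^{tN_r^-}\right)=0 \pmod{t^4},\qquad z=a^{-1}e^{-tJ-t^2D}.\tag{2}$$

All series in $t$ below are formal and are read modulo $t^4$.

I use two results of [6]. They are stated there for $|b|\le\frac12$, which suffices because adding an integer to $b$ only shifts $J$. First, with $h=a'-a$,

$$|J(a')-J(a)|\le C|h|(1+|\log|h||),\qquad |D(a')-D(a)|\le C|h|(1+|\log|h||)^2.\tag{3}$$

Second, $T$ has an invariant probability density $p$ of bounded variation, and its transfer operator $\mathcal P$ satisfies $\operatorname{Var}\mathcal Pf\le\frac2a\operatorname{Var}f$ whenever $\int f=0$. In particular, $J=\int d(x)p(x)\,dx$, and $2D$ is the asymptotic variance of the digit sums.

A *$k$-cylinder* is a maximal open interval on which the first $k$ digits are constant. Its length is at most $a^{-k}$. It is *full* if $T^k$ maps it onto the interior of $I$.

**Lemma 1.** *Every subinterval of $I$ contains a full cylinder, and $D>0$.*

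*Proof.* Iterate the interval. As long as its image under $x\mapsto ax+b$ contains at most one half-integer, keep the longer piece. The length grows by a factor of at least $a/2>1$. Eventually the image contains two half-integers, which gives a full cylinder.

The density $p$ is bounded below on some interval, hence on a full cylinder. Since $p=\mathcal P^kp$, it is bounded below on $I$. Thus $u=p^{-1}\sum_{k\ge1}\mathcal P^k((d-J)p)$ has bounded variation. The function $\chi=d-J+u-u\circ T$ satisfies $\mathcal P(\chi p)=0$. So the functions $\chi\circ T^k$ are orthogonal with respect to $p$, and $2D=\int\chi^2p$.

If $D=0$, then $u-u\circ T^k$ is almost everywhere constant on each $k$-cylinder. The essential oscillation of $u$ on any full cylinder then equals that on $I$. A function of bounded variation has arbitrarily small oscillation on suitable intervals, so $u$ is constant. Then $d\equiv J$, which is false. ∎

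### 2.2. The oscillation method

Following [4], set

$$\operatorname{osc}_\tau(a)=\sup_{|h|\le\tau}D(a+h)-\inf_{|h|\le\tau}D(a+h).$$

When the limit exists, define

$$\gamma(a)=\lim_{\tau\to0}\frac{\log(\operatorname{osc}_\tau(a)/\tau)}{\log|\log\tau|}.$$

**Theorem 1.** *Let $b\in\mathbb R$, and let $V\subset(2,\infty)$ be an open interval.*

*(a) For $\frac12<\gamma<2$ and every $K>0$, the set of $a\in V$ with*

$$\operatorname{osc}_\tau(a)\sim K\tau|\log\tau|^\gamma\qquad(\tau\to0)$$

*has Hausdorff dimension one. For $\gamma=2$ its dimension tends to one as $K\to0$.*

*(b) The set of $a\in V$ with $\operatorname{osc}_\tau(a)\asymp\tau|\log\tau|^{1/2}$ has Hausdorff dimension one.*

*(c) There is a set $E\subset(2,\infty)$ of Hausdorff dimension zero such that, for all $a\notin E$,*

$$\limsup_{\tau\to0}\frac{\operatorname{osc}_\tau(a)}{\tau|\log\tau|^{1/2}}>0 .$$

*If $2b\notin\mathbb Z$, then moreover $J$ is not differentiable at any $a\notin E$.*

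This theorem and (3) give (1). Parts (a) and (b) follow from a stronger statement, in which the difference quotients are prescribed.

**Theorem 2.** *Given $b$, $V$ and $\alpha<1$, there is $\delta>0$ with the following property. Let $\varphi\ge0$ be a $C^1$ function with $|\varphi'(L)|\le\delta\sqrt{L+\varphi(L)}$ for large $L$. Then there is a set of slopes $a\in V$, of Hausdorff dimension at least $\alpha$, at which*

$$\frac{D(a+h)-D(a)}{h}=\varphi(L)+O\!\left(\sqrt{L+\varphi(L)}\right),\qquad L=\log\frac1{|h|},\quad h\to0,\tag{4}$$

*and $\liminf_{\tau\to0}\operatorname{osc}_\tau(a)/(\tau|\log\tau|^{1/2})>0$.*

To obtain (b), take $\varphi=0$. To obtain (a), take $\varphi(L)=\frac12KL^\gamma$, for which the error in (4) is $o(\varphi)$. The hypothesis holds for every $\delta$ when $\gamma<2$, and for $2K\le\delta^2$ when $\gamma=2$.

### 2.3. Reformulation of the problem

I now express the increments of $D$ through two functions of Takagi type.

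A *code* of $x\in I$ is an integer sequence $(d_j)$ for which all points $x_j=ax_{j-1}+b-d_j$, with $x_0=x$, lie in $I$. The code is unique unless the orbit hits $\pm\frac12$. With $S_j=d_1+\dots+d_j-jJ$, define $G$ and $H$ by

$$\Phi=\frac{a-1}{a}\sum_{j\ge0}a^{-j}e^{tS_j-t^2Dj}=1+t\Big(x+\frac{b-J}{a-1}\Big)+t^2G+t^3H .$$

**Lemma 2.**

*(i) $G=G(a,x)$ and $H=H(a,x)$ do not depend on the code and are jointly continuous.*

*(ii) For fixed $a$, their increments over an interval of length $u$ are $O(\psi_1(u))$ and $O(\psi_2(u))$, respectively, where $\psi_i(u)=u\log^i(e^2/u)$.*

*(iii) $G(a,\cdot)$ is not a polynomial of degree at most two on any interval.*

*Proof.* (i) Suppose that the coefficients of $\Phi$ of order below $i$ do not depend on the code. Let $\Theta$ be the supremum of the differences between the $t^i$-coefficients of two codes of one point.

Where two codes first differ, say at step $j\ge1$, one has a digit $d$ and $x_j=\frac12$. The other has the digit $d+1$ and $x_j=-\frac12$. If they continued with $(d_r^+)$ and $(d_r^-)$, their sums would agree by (2). Replacing each actual continuation by these changes the $t^i$-coefficient by at most $a^{-j}\Theta$. Hence $\Theta\le2\Theta/a$, and $\Theta=0$.

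Continuity follows because limits of codes are codes, the series converge uniformly, and $J,D$ are continuous.

(ii) On the closed branch with digit $d$, the definition gives

$$\begin{aligned}G(x)&=a^{-1}G(Tx)+(d-J)x+\text{const},\\ H(x)&=a^{-1}H(Tx)+a^{-1}(d-J)G(Tx)+\text{an affine function}.\end{aligned}\tag{5}$$

Treat $G$ first, with $i=1$, and then $H$, with $i=2$. Suppose that all increments are bounded by $C_1\psi_i(u)+\nu$, as is true for large $\nu$. An interval of length $u<1/a$ meets at most two branches. By (5) and the concavity of $\psi_i$, the increment over it is at most

$$\frac{2C_1}{a}\psi_i\Big(\frac{au}2\Big)+C\psi_{i-1}(u)+\frac{2\nu}a\le C_1\psi_i(u)-\Big(C_1\log\frac a2-C\Big)\psi_{i-1}(u)+\frac{2\nu}a .$$

Choose $C_1$ so large that the bracket is positive and $C_1\psi_i$ bounds all increments with $u\ge1/a$. Then $\nu$ can be replaced by $2\nu/a$, and hence by zero.

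(iii) If $G$ were such a polynomial on an interval, Lemma 1 and (5) would make it one on all of $I$. Differentiating (5) twice gives $G''=aG''$, so $G''=0$. Differentiating once then gives $d=J$ on every branch, which is false. ∎

Call a slope a *cut of order $m\ge1$* if $|y_m^+|=\frac12$ or $|y_m^-|=\frac12$. Call an interval of slopes *$n$-clean* if it contains no cut of order at most $n$. On such an interval the first $n$ digits of both orbits are constant, and

$$\epsilon\frac{dy_n^\epsilon}{da}=a^{n-1}\sum_{r<n}a^{-r}\epsilon y_r^\epsilon\asymp a^n .\tag{6}$$

Indeed, the sum lies between $\frac{a-2}{2(a-1)}$ and $\frac a{2(a-1)}$.

It follows that there are finitely many cuts of each order in our range of slopes. It also follows that an $n$-clean interval has length $O(a^{-n})$, so $a^n$ varies on it by a factor $1+O(na^{-n})$.

Put

$$w_\epsilon=\sum_{r\ge0}a^{-r}\epsilon y_r^\epsilon,\qquad w=w_++w_- .$$

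The numbers $w_\pm$ obey the same bounds as the sum in (6). They are continuous at every slope that is not a cut. Summation by parts, using $N_{1,0}=0$, gives

$$w=\sum_{r\ge1}ra^{-r}(d_r^+-d_r^-)=\frac{a-1}aN_{1,1}.$$

For $a,a'$ in an $n$-clean interval, set $s=a^{n-1}(a'-a)$. Since $d^2y_n^\epsilon/da^2=O(na^n)$,

$$y_n^\epsilon(a')=y_n^\epsilon(a)+\epsilon w_\epsilon(a)s+O(na^{-n}).\tag{7}$$

**Lemma 3.** *There is $c_0>0$ with the following property. Let $\omega$ be $n$-clean, with $|y_j^\pm|\le\frac12-\eta$ on $\omega$ for $1\le j\le k$. If $|\omega|(\sup\omega)^{n+k}\le c_0\eta$, then $\omega$ contains at most two cuts of order at most $n+k$.*

*Proof.* Fix $\epsilon$, and put $\bar a=\sup\omega$. Let $m\le n+k$ be the first time at which $|y_m^\epsilon|=\frac12$ somewhere in $\omega$. By (6), the function $ay_{m-1}^\epsilon+b$ is strictly monotone and varies by at most $Cc_0\eta\,\bar a^{m-n-k}$. For small $c_0$ it takes a half-integer value exactly once.

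At any other $a\in\omega$, the point $y_m^\epsilon(a)$ is within this distance of $y_0^{\epsilon'}$ for some sign $\epsilon'$. For $j\le n+k-m$, the point $y_{m+j}^\epsilon(a)$ therefore stays within $Cc_0\eta<\eta$ of $y_j^{\epsilon'}(a)$. So each orbit contributes at most one cut. ∎

For an $n$-clean interval $\omega$ with a base point $a\in\omega$, write

$$X_\epsilon=N_n^\epsilon-nJ(a),\qquad R=|X_+|+|X_-| .$$

By (3), a change of base point alters these numbers by $o(1)$ as $n\to\infty$.

**Proposition 4.** *Uniformly for $a'\in\omega$, as $n\to\infty$,*

$$wa^nD(a')=\text{const}+Ps+\sum_\epsilon\epsilon\left[(X_\epsilon-\beta)G_\epsilon+H_\epsilon\right]+o(1),\tag{8}$$

$$wa^nJ(a')=\text{const}+P_1s+G_+-G_-+o(1).\tag{9}$$

*Here $G_\epsilon=G(a',y_n^\epsilon(a'))$ and $H_\epsilon=H(a',y_n^\epsilon(a'))$. The numbers $w,\beta,P,P_1$ do not depend on $a'$. Moreover $|\beta|\le C$ and*

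$$P=\tfrac12\left(w_+X_+^2+w_-X_-^2\right)-wD(a)\,n+O(R+1).\tag{10}$$

*Proof.* Splitting (2) at time $n$ gives

$$\sum_{r<n}z^r\left(e^{tN_r^+}-e^{tN_r^-}\right)+\frac a{a-1}z^n\sum_\epsilon\epsilon\,e^{tN_n^\epsilon}\Phi(a,y_n^\epsilon(a))=0 .$$

The same identity holds at $a'$, with the same $N_r^\epsilon$ for $r\le n$ and with $z$ replaced by $ze^{-\Lambda}$, where

$$\Lambda=\log(a'/a)+t\,\Delta J+t^2\Delta D .$$

Here $\Delta$ denotes the change from $a$ to $a'$. By (3), the coefficients of $\Lambda$ are $O(n^2a^{-n})$. Define $B(t)$ by

$$tB(t)=\frac{a-1}a\sum_{r\ge0}rz^r\left(e^{tN_r^+}-e^{tN_r^-}\right).$$

Its coefficients are bounded, and $B(0)=w$.

Subtract the two identities and expand to first order in $\Lambda$. With coefficientwise errors, this yields

$$tB(t)\,a^n\Lambda=\sum_\epsilon\epsilon\,e^{tX_\epsilon-t^2Dn}\,\Delta\Phi_\epsilon+O(n^Ca^{-n}).$$

By (7),

$$\epsilon\,\Delta\Phi_\epsilon=tw_\epsilon s+t^2\epsilon\,\Delta G_\epsilon+t^3\epsilon\,\Delta H_\epsilon+O(n^Ca^{-n}).$$

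Write $w/B(t)=1-\beta t+\beta't^2+\cdots$ and solve for $wa^n\Lambda$. The coefficient of $t$ gives (9). The coefficient of $t^2$ gives (8), with

$$P=\sum_\epsilon w_\epsilon\left(\tfrac12X_\epsilon^2-Dn-\beta X_\epsilon+\beta'\right).\qquad∎$$

As a check, take $b=0$ and an $n$-clean interval adjacent to $a=3$. There $|X_\pm|=n+O(1)$, so (8) gives a chord slope asymptotic to $n^2/6$, with $n\approx\log_3(1/\tau)$. The coefficient of $(\log_{10}\tau)^2$ is therefore $1/(6\log_{10}^23)\approx0.732$. The fit reported in [4] is $0.733$.

## 3. Results

### 3.1. The two orbits cannot cancel

Apart from the linear term, the leading part of (8) is $X_+G_+-X_-G_-$. I show that this combination is not close to an affine function.

**Proposition 5.** *Let $a>2$ be transcendental and $2b\notin\mathbb Z$. Let $\rho>0$, $\lambda\in\mathbb R$ and $(\xi_+,\xi_-)\ne(0,0)$. Then*

$$x\mapsto\xi_+G(a,x)-\xi_-G(a,\lambda-\rho x)\tag{11}$$

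*is not affine on any interval on which it is defined.*

*Proof.* By Lemma 2(iii) we may assume $\xi_-\ne0$. Fix $\rho$ and $\xi_\pm$, but let $\lambda$ vary. Call a segment in $I^2$ *rigid* if it lies on a line $\rho x+y=\lambda$ and (11) is affine along it. Lengths of segments are measured in the $x$-coordinate.

Suppose that both coordinates have constant digits $d,d'$ on a rigid segment. By (5), its image under $T\times T$ is rigid. The image lies on the line with parameter

$$a\lambda+\rho(b-d)+(b-d').\tag{12}$$

*Step 1: for each $\ell>0$, only finitely many lines carry rigid segments of length at least $\ell$.*

Otherwise there are distinct $\lambda_i\to\lambda_\infty$ for which (11) is affine on a common $x$-interval. On that interval the functions

$$\frac{G(\lambda_i-\rho x)-G(\lambda_{i+1}-\rho x)}{\lambda_i-\lambda_{i+1}}$$

are affine. They converge to $G'(\lambda_\infty-\rho x)$ in the sense of distributions. Hence $G$ is a polynomial of degree at most two on an interval, contrary to Lemma 2(iii).

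*Step 2: eventually periodic expansions of $\lambda$.*

Choose $\ell$ so that no interval of length $\max(1,\rho)\ell$ contains two endpoints of 2-cylinders. A rigid segment shorter than $\ell$ is then cut into at most three pieces by $T^2\times T^2$. The image of the longest piece is longer than the original segment by a factor of at least $a^2/3>1$. Thus every rigid segment has nested subsegments whose images, at arbitrarily late times, are rigid and have length at least $\ell$.

Suppose that a rigid segment $\Gamma$ exists, on the line with parameter $\lambda$. Take a point of $\Gamma$ whose coordinates have unique codes; this excludes only countably many points. Fix $k$, and apply the preceding observation to a subsegment on which the first $k$ digits of both coordinates equal those of the point.

By Step 1, two of the images after time $k$ lie on the same line. Repeat the digits between these two times periodically. Then (12) gives

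$$\lambda=\sum_{j\ge1}a^{-j}\left[\rho(\tilde d_j-b)+(\tilde d_j'-b)\right].\tag{13}$$

The integer sequences $(\tilde d_j)$ and $(\tilde d_j')$ are eventually periodic. Their first $k$ terms are the digits of the chosen point.

*Step 3: the two codings are synchronized.*

Take two such points of $\Gamma$. Let $i$ be the first index at which the codes of their $x$-coordinates differ, and let $i'$ be the corresponding index for their $y$-coordinates. Subtract the two expansions (13), with $k>i,i'$. The result is

$$\rho f(1/a)+g(1/a)=0,$$

where $f,g$ are rational functions over $\mathbb Q$ that vanish at the origin to orders exactly $i$ and $i'$.

Since $a$ is transcendental, $f(1/a)\neq0$, and the rational function $g/f$ is determined by its value $-\rho$ at $1/a$. Consequently $q=i'-i$ is the same for all pairs of points.

Let $A(x)=\lambda-\rho x$. For large $k$, it follows that $A$ maps each $k$-cylinder lying compactly inside the $x$-projection of $\Gamma$ onto a $(k+q)$-cylinder. The corresponding statement holds for $A^{-1}$.

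Applying this to a full cylinder gives $\rho\le a^{-q}$. Applying it to $A^{-1}$ and a full cylinder gives $\rho\ge a^{-q}$. So $A$ maps a full $k$-cylinder $Z$ onto a full $(k+q)$-cylinder.

The map $T^{k+q}\circ A\circ(T^k|_Z)^{-1}$ is therefore $x\mapsto-x$. It permutes the 1-cylinders, by the same statement with $k+1$ in place of $k$. Hence there is $x$ for which both $ax+b$ and $-ax+b$ lie in $\frac12+\mathbb Z$. This forces $2b\in\mathbb Z$, a contradiction. ∎

Let $\operatorname{dev}(f,\omega)$ be the uniform distance on $\omega$ from $f$ to the affine functions. The next statement holds for every bias.

**Proposition 6.** *Let $a_0>2$ be transcendental and not a cut, and let $\ell>0$. There are $\kappa,R_0>0$ and a neighbourhood $U$ of $a_0$ such that*

$$\operatorname{dev}(D,\omega)\ge\kappa R|\omega|$$

*for every $n$-clean $\omega\subset U$ with $|\omega|a^n\ge\ell$ and $R\ge R_0$.*

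*Proof.* Otherwise there are such intervals converging to $a_0$, with $R\to\infty$ and $\operatorname{dev}(D,\omega)/(R|\omega|)\to0$. Use their midpoints as base points. Along a subsequence, $X_\pm/R\to\xi_\pm$ and $y_n^\pm\to x_\pm$.

Divide (8) by $R$, and use (7) and Lemma 2(i). The function

$$s\mapsto\xi_+G(a_0,x_++w_+s)-\xi_-G(a_0,x_--w_-s),$$

with $w_\pm$ evaluated at $a_0$, is a uniform limit of affine functions near $s=0$. It is therefore affine. If $2b\notin\mathbb Z$, this contradicts Proposition 5.

If $2b\in\mathbb Z$, then $y_r^-=-y_r^+$ and $d_r^-=2b-d_r^+$. Hence $J=b$, $X_-=-X_+$ and $w_-=w_+$. Also $G$ is even in $x$. The function above then equals $\pm G(a_0,x_++w_+s)$, which contradicts Lemma 2(iii). ∎

### 3.2. Exponents below one half

*Proof of Theorem 1(c).* If $a$ is not a cut, let $Z_n(a)$ be the maximal $n$-clean interval containing it. Let $E$ consist of the algebraic slopes, the cuts, and the slopes with $a^n|Z_n(a)|\to0$. The first two sets are countable.

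Fix $k$. For every slope in the third set there are $n_0$ and a rational $\eta>0$ such that Lemma 3 applies to $Z_n(a)$ for all $n\ge n_0$. Divide the set into countably many classes according to $n_0$, $\eta$ and $Z_{n_0}(a)$.

In $k$ steps, each interval $Z_n$ that meets a given class splits into at most three intervals $Z_{n+k}$. So for every $j$ the class is covered by $3^j$ intervals of length $O(2^{-jk})$. Its dimension is at most $\log3/(k\log2)$. Since $k$ is arbitrary, $\dim_HE=0$.

Now let $a\notin E$. There is $\ell>0$ such that $\omega=Z_n(a)$ satisfies $\ell\le a^n|\omega|\le C$ for infinitely many $n$. Consider large $n$ of this kind, and recall that $D(a)>0$.

- If $R^2\ge nD(a)$, Proposition 6 shows that the oscillation of $D$ on $\omega$ is at least $c\sqrt n\,|\omega|$.
- If $R^2<nD(a)$, then (10) gives $P\le-\frac12wD(a)n+O(\sqrt n)$. The other nonconstant terms in (8) are $O(\sqrt n)$. So the oscillation is at least $cn|\omega|$.

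Taking $\tau=|\omega|$ proves the claim about $D$.

If $J$ were differentiable at $a$, then $\operatorname{dev}(J,\omega)=o(a^{-n})$ along these intervals. Pass to the limit in (9) as in Proposition 6. This makes a function (11) with $\xi_+=\xi_-=1$ affine on an interval, which is impossible when $2b\notin\mathbb Z$. ∎

### 3.3. Slopes with a prescribed oscillation

*Proof of Theorem 2.* I construct a tree of parameter intervals and choose its branches so that the chord slope of $D$ follows $\varphi$.

*Step 1: the tree.*

Fix an integer $Q\ge10$ and a number $\ell>0$. The *children* of a compact interval $\omega$ are its $Q$ equal subintervals. Let $a_\omega$ be the left endpoint of $\omega$, and let $3\omega$ be the concentric interval of triple length. Put

$$n(\omega)=\left\lfloor\frac{\log(\ell/(Q|\omega|))}{\log a_\omega}\right\rfloor,\qquad n^*(\omega)=\left\lfloor\frac{\log(\ell/|\omega|)}{\log a_\omega}\right\rfloor .$$

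Then $n^*(\omega)-n(\omega)\le\lceil\log_2Q\rceil$, and every child $\omega'$ has $n(\omega')\le n^*(\omega)$.

Let $U$ be a short interval on which $|y_j^\pm|\le\frac12-\eta$ for $1\le j\le\lceil\log_2Q\rceil$, and suppose $\ell\le c_0\eta/4$. Call $\omega$ *admissible* if $Q|\omega|\le\ell$ and $3\omega$ is an $n(\omega)$-clean subinterval of $U$.

For admissible $\omega$ we have $|3\omega|(\sup3\omega)^{n^*(\omega)}\le4\ell$, because $U$ is short. By Lemma 3, the interval $3\omega$ contains at most two cuts of order at most $n^*(\omega)$. Each cut lies in the triples of at most four children. Hence **all but at most eight children of an admissible interval are admissible.**

*Step 2: a non-recurrent reference slope.*

First apply Step 1 with $Q=10$, near any slope in $V$ that is not a cut. Take a tiny interval $\omega_0$ and set $\ell=10|\omega_0|$. Then $n(\omega_0)=0$, so $\omega_0$ is admissible. Its chains $\omega_0\supset\omega_1\supset\cdots$ of admissible children have uncountably many limit points. Choose a transcendental one, $a_0$.

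Given $m\ge1$, take the first $j$ with $n(\omega_j)\ge m$. The neighbourhood of $a_0$ of radius $|\omega_j|$ is $m$-clean. By (6) and $m>n(\omega_{j-1})$,

$$\tfrac12-|y_m^\pm(a_0)|\ge c|\omega_j|a_0^m\ge c\ell/100 .$$

So there is a new $\eta>0$ with $|y_m^\pm(a_0)|\le\frac12-2\eta$ for all $m\ge1$.

Now fix a new $\ell$, a sufficiently small multiple of this $\eta$. Let $Q$ be large, and let $U\subset V$ be a neighbourhood of $a_0$ that is sufficiently small in terms of $Q$. In Steps 3 and 4, the constants may depend on $a_0$ and $\ell$ but **not on $Q$**.

All sufficiently short intervals $\omega$ centred at $a_0$ are admissible. Indeed, by (6) and induction on $m\le n(\omega)$, the point $y_m^\pm$ moves by at most $C\ell<2\eta$ on $3\omega$.

*Step 3: chord slopes.*

Let $\omega$ be admissible. Use $n=n(\omega)$ and the base point $a=a_\omega$, and put

$$L=\log\frac1{|\omega|},\qquad\theta=\frac{D(a)}{a\log a}.$$

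By Lemma 1 and continuity, $\theta\ge c$. I claim that, for $a',a''\in3\omega$ with $|a''-a'|\ge|\omega|/Q$,

$$\frac{D(a'')-D(a')}{a''-a'}=\frac{w_+X_+^2+w_-X_-^2}{2wa}-\theta L+O\!\left(R\log Q+\log^2Q\right).\tag{14}$$

To see this, note that the corresponding values of $s$ differ by at least $cQ^{-2}$. For small $U$, the $o(1)$ term in (8) is at most $Q^{-2}$. So is the change in $G$ and $H$ when their first argument is replaced by $a_0$. By (6) and Lemma 2(ii), the increments of $G_\epsilon$ and $H_\epsilon$, divided by the increment of $s$, are $O(\log Q)$ and $O(\log^2Q)$. Now use (10) and $n=L/\log a+O(\log Q)$.

Let $\sigma(\omega)$ be the chord slope of $D$ over $\omega$, and set $W(\omega)=\sigma(\omega)+\theta L$. By (14),

$$cR^2-C\log^2Q\le W\le CR^2+C\log^2Q.\tag{15}$$

For the children $\omega^1,\dots,\omega^Q$, put $\Delta_i=\sigma(\omega^i)-\sigma(\omega)$. Then

$$\sum_i\Delta_i=0,\qquad|\Delta_i|\le C\left(R\log Q+\log^2Q\right).\tag{16}$$

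By (3), as $|\omega|\to0$,

$$W(\omega^i)-W(\omega)=\Delta_i+\theta\log Q+o(1).\tag{17}$$

*Step 4: many children move up and many move down.*

Suppose that $R\ge\log^3Q$. By Step 1, the interval $\omega$ has an $n^*(\omega)$-clean subinterval of length at least $|\omega|/3$. Its length multiplied by $a^{n^*(\omega)}$ is at least $\ell/(4a_0)$. Its value of $R$ at time $n^*(\omega)$ is at least $R-C\log Q\ge R/2$. Proposition 6 therefore gives

$$\operatorname{dev}(D,\omega)\ge cR|\omega|.\tag{18}$$

So $D$ differs from its chord by at least $cR|\omega|$ at some point of $\omega$. Some endpoint of a child lies at a distance between $|\omega|/Q$ and $2|\omega|/Q$ from that point. By (14), the difference changes by only $O(R|\omega|Q^{-1}\log Q)$ between the two points. Consequently

$$|\Delta_1+\dots+\Delta_j|\ge cRQ\quad\text{for some }j .$$

Since the full sum vanishes, the positive parts and the negative parts of the $\Delta_i$ each sum to at least $cRQ$. By (16), after decreasing $c$, at least $cQ/\log Q$ children have $\Delta_i\ge cR$. At least as many have $\Delta_i\le-cR$.

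Discard the inadmissible children, and put $Q'=\lceil Q/\log^2Q\rceil$. For large $Q$, (17) shows that there are $Q'$ admissible children on which $W$ increases by at least $cR$. There are also $Q'$ on which it decreases by at least $cR$.

If $W\ge\log^7Q$, then (15) gives $R\asymp\sqrt W$ and $R\ge\log^3Q$. We obtain the following, with a constant $c_1>0$.

> $(*)$ If $\omega$ is admissible and $W(\omega)\ge\log^7Q$, it has $Q'$ admissible children on which $\sqrt W$ increases, and $Q'$ on which it decreases, in each case by an amount between $c_1$ and $C\log Q$.

It remains to reach the region $W\ge\log^7Q$. If $R<\log^3Q$, then $|\Delta_i|\le C\log^4Q$. The $\Delta_i$ sum to zero and at most eight children are inadmissible, so some admissible child has $\Delta_i\ge-1$. By (17), $W$ increases by at least one on that child.

Thus every admissible interval has an admissible child on which $W$ increases by at least one. There are therefore arbitrarily short admissible intervals with $W\ge\log^7Q$.

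*Step 5: steering.*

Fix $Q$ so large that the preceding steps apply and $\log Q'/\log Q\ge\alpha$. Define the target

$$q(\omega)=\sqrt{\varphi(L)+\theta L}.$$

From a parent to a child, $L$ increases by $\log Q$. By the hypothesis on $\varphi$ and (3), the target changes by at most $C\delta\log Q+o(1)$. Choose $\delta$ so that this is at most $c_1/2$ for all sufficiently short intervals.

Start from a sufficiently short admissible interval with $W\ge\log^7Q$, and apply $(*)$ recursively:

- if $\sqrt W\le q$, keep $Q'$ children on which $\sqrt W$ increases;
- if $\sqrt W>q$, keep $Q'$ children on which it decreases.

The condition $W\ge\log^7Q$ persists, because a decrease occurs only when $\sqrt W>\sqrt{\theta L}$, and $L$ is large.

Each retained interval has exactly $Q'$ retained children, of relative length $1/Q$. The mass distribution principle, applied with equal weights, shows that the limit set has dimension at least $\log Q'/\log Q\ge\alpha$.

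Let $a$ be a limit point, with chain $\omega_0\supset\omega_1\supset\cdots$. Constants may now depend on $Q$. Along the chain, $|\sqrt W-q|$ decreases by at least $c_1/2$ per step until it is at most $C\log Q$, and afterwards it stays bounded. Hence, for large $j$, the quantities attached to $\omega_j$ satisfy

$$\sigma=\varphi(L)+O(q),\qquad R\asymp q\asymp\sqrt{L+\varphi(L)}.\tag{19}$$

Given a small $h$, choose $j$ with $|\omega_{j+1}|\le|h|\le|\omega_j|$. Both $a$ and $a+h$ lie in $3\omega_j$. By (14), their chord slope is $\sigma(\omega_j)+O(q)$. Replacing $\log(1/|\omega_j|)$ by $\log(1/|h|)$ changes $\varphi$ by $O(q)$ and $\sqrt{L+\varphi}$ by $O(1)$. Together with (19), this proves (4).

Finally, given a small $\tau$, choose $j$ with $|\omega_j|\le\tau<Q|\omega_j|$. Then $\omega_j\subset[a-\tau,a+\tau]$, and (18) and (19) give

$$\operatorname{osc}_\tau(a)\ge cR|\omega_j|\ge c\tau|\log\tau|^{1/2}.\qquad∎$$

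## 4. Conclusions

For every bias, the logarithmic exponent of the diffusion coefficient takes each value in $[\frac12,2]$ on a set of slopes of full local dimension. Smaller values can occur only on a set of dimension zero, and larger ones do not occur. The two values observed in [4] are thus part of a continuum.

Formula (8) explains the range. The chord slope of $D$ measures how far the weighted squared displacement of the two orbits is from its diffusive value $2Dn$. Ballistic orbits give the exponent 2, and bounded orbits give 1. Orbits that track the diffusive value cancel the leading term, leaving a fluctuation of order $\sqrt n$.

The exponent also need not exist. Theorem 2 with $\varphi(L)=L^{3/2+\frac14\sin\log\log L}$ gives a set of dimension one on which the quotient defining $\gamma(a)$ oscillates between $\frac54$ and $\frac74$.

The proofs leave some cases open. I have not shown that the lower bound of Theorem 1(c) holds on the exceptional set $E$. At $\gamma=\frac12$ I obtain two-sided bounds rather than an exact prefactor, and at $\gamma=2$ only small prefactors are realized. The range $1<a\le2$, where the derivative estimate (6) needs a different argument, is not treated.
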